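# A short proof of the P-space criterion for weak barrelledness of free locally convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan proved that each of four weak barrelledness conditions holds for the free locally convex space $L(X)$ exactly when $X$ is a $P$-space. We give a one-page proof that uses only the definition of $L(X)$ and the uniform boundedness principle. One explicit sequence of functions gives necessity for all four conditions, with no case distinction. The proof also shows that $\aleph_0$-barrelledness belongs on the list.

## 1. The theorem

All vector spaces are real, and $X$ is a Tychonoff space. It is a *$P$-space* if every countable intersection of open sets is open.

The *free locally convex space* $L(X)$ is the vector space with Hamel basis $X$, carrying the locally convex topology determined by the following universal property.

> **(U)** A linear map from $L(X)$ to a locally convex space is continuous if and only if its restriction to $X$ is continuous.

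In particular, the inclusion $X\to L(X)$ is continuous, and linear extension identifies $C(X)$ with the dual $L(X)'$.

Let $E$ be a locally convex space. A subset of $E'$ is *strongly bounded* if it is uniformly bounded on each bounded subset of $E$. The space $E$ is

- *$c_0$-barrelled* if every weak\* null sequence in $E'$ is equicontinuous;
- *$\ell_\infty$-barrelled* if every weak\* bounded sequence in $E'$ is equicontinuous;
- *$\aleph_0$-barrelled* if every weak\* bounded countable union of equicontinuous subsets of $E'$ is equicontinuous.

By taking polars, the last definition is equivalent to the one in terms of $\aleph_0$-barrels used in [3]. Replacing "weak\* bounded" by "strongly bounded" defines *$\ell_\infty$-quasibarrelled* and *$\aleph_0$-quasibarrelled* spaces.

**Theorem.** *For every Tychonoff space $X$, the following are equivalent:*

1. *$L(X)$ is $\ell_\infty$-barrelled;*
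2. *$L(X)$ is $\ell_\infty$-quasibarrelled;*
3. *$L(X)$ is $c_0$-barrelled;*
4. *$L(X)$ is $\aleph_0$-quasibarrelled;*
5. *$X$ is a $P$-space;*
6. *$L(X)$ is $\aleph_0$-barrelled.*

### Previous work

The equivalence of (1)–(5) is Gabriyelyan's theorem [3, Theorem 1.1]. He credits (1)⇔(5) to Ferrando, Kąkol and Saxon [1], who studied weak barrelledness of the dual of $C_p(X)$ in its weak and Mackey topologies.

Characterizations of $P$-spaces by sequences of functions go back at least to Iséki [6]. Ferrando, Kąkol and Saxon [2] showed that $X$ is a $P$-space if and only if every pointwise eventually zero sequence in $C_p(X)$ is summable. This gives another route to (3)⇒(5). It does not by itself cover (2) or (4), where the test sequence must be strongly bounded.

The only earlier proof of the full equivalence of (1)–(5) that I know is the one in [3]. It relies on descriptions of the topology, the completion and the bounded sets of $L(X)$, and it treats zero-dimensional spaces separately.

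### What is new

The contribution is the proof below, which needs none of that structure theory and no case distinction. It rests on two observations.

- For continuous $f:X\to[0,1]$, the indicator function of $\{f>0\}$ is the supremum of the pointwise null sequence $\varphi(nf)$, where $\varphi$ is one fixed bump function.
- This sequence is strongly bounded by the uniform boundedness principle.

Condition (6) comes at no extra cost. Three ingredients are borrowed: intersecting countably many neighbourhoods to prove sufficiency, as in [3]; testing with pointwise eventually zero sequences, as in [2, 3]; and the classical reduction of the $P$-space property to the openness of zero sets [5, 4J]. Each is carried out in full below.

The only theorem we quote is the uniform boundedness principle: *a pointwise bounded family of continuous linear functionals on a Banach space is bounded in norm.* Remark 1 shows how to avoid even this.

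## 2. The proof

For a weak\* bounded set $H\subseteq L(X)'$, define the seminorm
$$p_H(u)=\sup_{h\in H}|h(u)|,\qquad u\in L(X).$$
Equicontinuity of $H$ means exactly that $p_H$ is continuous.

Singletons in the dual are equicontinuous, and both strongly bounded sets and weak\* null sequences are weak\* bounded. The definitions therefore give
$$(6)\Rightarrow(1)\Rightarrow(3)\qquad\text{and}\qquad(6)\Rightarrow(4)\Rightarrow(2).$$
It remains to prove that (5) implies (6), and that each of (2) and (3) implies (5).

### (5) implies (6)

Let $H=\bigcup_n H_n$ be weak\* bounded, with each $H_n$ equicontinuous. Consider the linear map
$$T:L(X)\to\ell_\infty(H),\qquad Tu=(h(u))_{h\in H}.$$
Given $z\in X$ and $\varepsilon>0$, the set
$$\bigcap_n\{x\in X: p_{H_n}(x-z)<\varepsilon\}$$
contains $z$, and it is open because $X$ is a $P$-space. On this set $\|Tx-Tz\|\le\varepsilon$. Thus $T|_X$ is continuous. By (U), $T$ is continuous, and hence so is $p_H=\|T(\cdot)\|$.

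### Each of (2) and (3) implies (5)

Let $V_1,V_2,\dots$ be open in $X$, and let $z\in\bigcap_kV_k$. Choose continuous functions $f_k:X\to[0,1]$ with $f_k(z)=0$ and $f_k=1$ off $V_k$. Then $f=\sum_{k\ge1}2^{-k}f_k$ is a continuous function from $X$ to $[0,1]$, and
$$z\in f^{-1}(0)\subseteq\bigcap_kV_k .$$
So it suffices to show that $f^{-1}(0)$ is open.

Put $\varphi(t)=\max\{0,\min\{t,\,1,\,3-t\}\}$. This continuous function takes values in $[0,1]$, vanishes at $0$ and on $[3,\infty)$, and equals $1$ on $[1,2]$. Define $g_n\in C(X)=L(X)'$ by
$$g_n(x)=\varphi\bigl(nf(x)\bigr),\qquad x\in X,\ n\ge1 .$$
If $0<f(x)\le1$, then some multiple $nf(x)$ lies in $[1,2]$. Hence
$$\sup_n|g_n(x)|=\begin{cases}0,& f(x)=0,\\ 1,& f(x)>0.\end{cases}\tag{$*$}$$

*The sequence $(g_n)$ is weak\* null.* Indeed, it is eventually zero at each point of $X$, and $X$ spans $L(X)$.

*The sequence $(g_n)$ is strongly bounded.* Let $B\subseteq L(X)$ be bounded, and let $C_b(X)$ be the Banach space of bounded continuous functions on $X$. Each $u=\sum a_ix_i\in B$ defines a functional $h\mapsto h(u)$ on $C_b(X)$, of norm at most $\sum|a_i|$. These functionals are pointwise bounded, because each $h$ is a continuous functional on $L(X)$ and so is bounded on $B$. By the uniform boundedness principle, their norms have a common bound $M$. Since $\|g_n\|_\infty\le1$, we get $|g_n(u)|\le M$ for all $n$ and all $u\in B$.

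Under either (2) or (3), the set $G=\{g_n:n\ge1\}$ is therefore equicontinuous, so $p_G$ is continuous. By $(*)$,
$$f^{-1}(0)=\{x\in X:p_G(x)<1\},$$
which is open. ∎

## 3. Comparison with the earlier proof

The table lists what the proof in [3] uses at each step. Numbers refer to the arXiv version.

| Step | In [3] | Here |
|---|---|---|
| Sufficiency of (5) | Separate arguments for (1) and (4). They use Raĭkov's description of the topology of $L(X)$ (Theorem 2.1) and, for (4), Proposition 2.3, which is derived from a description of the free vector topology (Theorem 2.2). | One application of (U). |
| Constructing the test sequence | Two cases. If $X$ is not zero-dimensional, a construction is imported from the proof of [4, Proposition 2.4]. Otherwise differences of clopen sets are used. | The formula $g_n=\varphi(nf)$. |
| Strong boundedness | The description of bounded sets (Proposition 2.7), proved using the Dieudonné completion, Uspenskiĭ's description of the completion of $L(X)$ as a space of measures, and the Nachbin–Shirota theorem. | Uniform boundedness in $C_b(X)$. |
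| Testing equicontinuity | A computation with polar neighbourhoods (Proposition 3.1). | The identity $(*)$. |

The case distinction in [3] serves to produce functions with pairwise disjoint supports. It disappears here because the argument needs only uniform boundedness and pointwise convergence to zero, so the supports may overlap.

## 4. Two remarks

Neither remark is needed for the proof.

**Remark 1 (avoiding the uniform boundedness principle).** Strong boundedness of $(g_n)$ also follows from (U) alone. Suppose that it fails. Then there are a bounded sequence $(u_k)$ in $L(X)$ and indices $n_k$ with $|g_{n_k}(u_k)|\ge k^2$. The map
$$X\to\ell_\infty,\qquad x\mapsto\bigl(g_{n_k}(x)/k\bigr)_{k\ge1},$$
is continuous, being the uniform limit of its truncations to finitely many coordinates. By (U), its linear extension $S$ is continuous, so $(Su_k)$ is bounded. But $\|Su_k\|\ge k$, a contradiction.

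**Remark 2 (condition (6)).** The introduction of the arXiv version of [3] states, citing Saxon [7], that $L(X)$ is $\aleph_0$-barrelled only when $X$ is discrete. The implication (5)⇒(6) shows that this does not hold for the free locally convex topology, since nondiscrete Tychonoff $P$-spaces exist. An example is an uncountable set in which one point has the cocountable sets containing it as neighbourhoods and all other points are isolated.

The quoted statement presumably concerns the Mackey topology of the pair $(L(X),C(X))$, as studied in [1]. That topology differs from the free one whenever $X$ is nondiscrete [4]. The statement is not used in the proof of [3, Theorem 1.1].
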